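# Analytic finite-gain networks survive sampling: exact convergence with a dwell-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a distributed nonlinear controller, designed in continuous time and certified only by a weak Lyapunov function, can be run with zero-order holds without losing exact convergence and without arbitrarily fast updates. We prove that, for real analytic plants, a finite $L_2$ gain from the sampling error to the output is enough. No exponential stability, observability or strict Lyapunov function is required. A distributed event-triggering rule, tuned from the gain and the interconnection pattern alone, gives global convergence to the LaSalle set of the continuous-time design, with a semiglobal dwell-time on every channel. Sufficiently fast asynchronous sampling, with small delays, gives the same convergence from any prescribed ball. In particular, every network of analytic passive agents with proper storage functions can be output-synchronized in this way, and formation control needs no dissipation margin. Both implementation theorems become false if "analytic" is replaced by "infinitely differentiable".

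## I. Introduction

Many nonlinear controllers, and passivity-based coordination algorithms in particular, are justified by an energy argument. A storage function is shown not to increase, and LaSalle's principle identifies the limit set [2]. On a digital platform, the signals which close the loop are sampled and held. One would like the sampled loop to converge exactly, and to leave a minimum time, or *dwell-time*, between two updates of the same signal [3].

These requirements conflict for two reasons. First, sampling injects energy at a rate governed by the derivative of the transmitted signal, whereas the design dissipates energy through the signal itself. At a zero crossing the dissipation vanishes and the injection does not. This is why the relative threshold of [4] can generate Zeno solutions under output feedback [5], and why inter-event times are hard to bound for passive systems [6]. Second, the nominal convergence need not be exponential, so there may be no stability margin to absorb the error.

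De Persis and Postoyan [1] drew attention to this gap between nonlinear coordination theory and its implementation. They closed it for strictly passive agents whose dissipation rate dominates the square of their output. Other results also need additional hypotheses. General emulation theorems give practical convergence [7], and exact convergence is recovered under local exponential stability [8] or under growth conditions on a strict Lyapunov function [9]. The hybrid emulation theory of [10] and its event-triggered and multi-agent developments [11]–[13] assume a dissipation inequality which also dominates the *rate of change* of the transmitted signal; see Assumption 1 in [11]. The passivity-based method of [14] replaces the feedback by one defined implicitly through the flow of the model. Dwell-times with exact convergence are also known for single integrators [15] and for linear systems, including some of infinite dimension [16].

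In this paper, we show that for analytic plants the hypothesis on the rate of change is superfluous: on compact sets it follows from the ordinary finite-gain inequality (Theorem 2). We obtain a global event-triggered implementation (Theorem 1) and a semiglobal time-triggered one which tolerates delays (Theorem 3). To our knowledge, these conclusions are new even for a single analytic passive system under the feedback $u=-y$. For analytic agents, they remove the dissipation condition of [1] at the price of an arbitrarily small relative damping, which cannot be omitted. We also construct a $C^\infty$ passive system, globally stabilized by $u=-y$, for which no nonzero solution converges to the origin under periodic sampling, whatever the period (Theorem 4).

The proofs combine two classical ideas. The first is the finite generation of ideals of analytic functions, used for observability in [17] and for Bernstein inequalities in [18]. The second is the high-gain scaling of [19]. Correcting a weak Lyapunov function with Lie derivatives, or with the Lyapunov function of an observer, is the approach of [20], [21], where the aim is a strict Lyapunov function. Our correction need not give a strict one; its purpose is to dominate the derivative of the transmitted signal with a linear gain. Filtered thresholds are also known [22], [16]. We couple them across channels, and the separation of events then follows without an enforced waiting time.

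Sections II and III fix the notation and the problem. Sections IV and V present the event-triggered and time-triggered results, which Section VI applies to coordination. Section VII gives the counterexamples, Section VIII the remaining proofs, and Section IX concludes.

## II. Preliminaries

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $|\zeta|_\Pi=(\zeta^{T}\Pi\zeta)^{1/2}$ for $\Pi$ positive definite, and $\mathbb B_R$ for the closed ball of radius $R$ centered at the origin. A nonnegative function is *proper* if its sublevel sets are compact. A solution is *complete* if it is defined for all $t\ge0$. It *approaches* a set if its distance to that set tends to zero.

Given a system $\dot x=F(x,u)$ and a map $\varphi(x,u)$, the Lie derivative with frozen input is
$$L\varphi(x,u):=\frac{\partial\varphi}{\partial x}(x,u)\,F(x,u).$$
Its iterates are denoted by $L^j\varphi$, with $L^0\varphi=\varphi$.

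"Analytic" means real analytic. We use one fact about such functions: the ring of germs of analytic functions at a point of a Euclidean space is Noetherian, that is, every increasing sequence of its ideals is eventually constant [23].

## III. Problem statement

We work with a general feedback network and return to multi-agent coordination in Section VI. Consider
$$\dot x=F(x,u),\qquad u=\kappa(\hat w),\qquad w_\ell=W_\ell(x),\qquad y_\ell=H_\ell(x),\tag{1}$$
where $\ell\in\{1,\dots,M\}$ indexes the *channels*. The state $x\in\mathbb R^n$ collects the plants and any dynamic controllers. The signal $w_\ell$ is sent over channel $\ell$, and $\hat w_\ell$ is the value held at the receiving end. The output $y_\ell$, through which the design dissipates energy, is available where $w_\ell$ is measured. Symbols without an index denote stacked vectors. In terms of the error $e:=\hat w-w$,
$$\dot x=F\big(x,\kappa(W(x)+e)\big).\tag{2}$$
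The *nominal* system is (2) with $e=0$.

**Assumption 1.** The maps $F$ and $H$ are analytic, $W$ is $C^1$, and $\kappa$ is locally Lipschitz. On each compact set of pairs $(x,u)$ there is a constant $c$ such that, for all $\ell$,
$$|LW_\ell|\le c\,\big(|H_\ell|+|LH_\ell|\big).\tag{3}$$

Condition (3) only ties the transmitted signal to the output. It holds if $w_\ell=y_\ell$. It also holds if $w_\ell=\psi_\ell(z_\ell)+ky_\ell$, where $z_\ell$ is a part of the state with $\dot z_\ell=y_\ell$ and $\psi_\ell$ is $C^1$.

**Assumption 2.** There exist a proper $C^1$ function $V\ge0$, a continuous function $\rho\ge0$ and $\gamma>0$ such that, for all $x$ and $e$,
$$\big\langle\nabla V(x),F(x,\kappa(W(x)+e))\big\rangle\le-\rho(x)-|H(x)|^2+\gamma^2|e|^2.\tag{4}$$

The function $V$ need not be analytic, and $\rho$ may vanish identically.

**Example 1.** Let $w=y$ and $u=-\hat w$. If the plant is passive with a proper $C^1$ storage function $S$, then $\dot S\le-(y+e)^Ty$, and (4) holds with $V=2S$ and $\gamma=1$. If only $\dot S\le\frac12|y|^2+u^Ty$, then (4) holds with $V=4S$ and $\gamma=2$. The latter inequality follows from the Hamilton–Jacobi equation when $u=-y$ is the optimal regulator of a control-affine plant, with a nonnegative state cost, input cost $\frac12|u|^2$ and value function $S$. □

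Let $\mathcal M$ be the union of the ranges of all bounded nominal solutions, defined on $\mathbb R$, along which $\rho\equiv0$ and $y\equiv0$. By LaSalle's principle, every nominal solution approaches $\mathcal M$. Our objective is to keep this conclusion when $\hat w$ is piecewise constant and each channel has a dwell-time.

## IV. Event-triggered control

### A. Triggering conditions and hybrid model

For each channel $m$, let $\mathcal N_m\subset\{1,\dots,M\}\setminus\{m\}$ contain the other channels whose outputs $\hat w_m$ can affect in open loop. Precisely, for $\ell\notin\mathcal N_m\cup\{m\}$, none of the maps $L^jH_\ell(x,\kappa(\hat w))$, $j\ge0$, may depend on $\hat w_m$. Taking all other channels is always allowed. In Section VI, $\mathcal N_m$ consists of the edges adjacent to edge $m$. Put
$$\theta_m:=\frac1{2(1+\#\mathcal N_m)}.$$

Each channel carries a scalar threshold $\eta_\ell$. Fix $\lambda,\sigma>0$. As long as $|e_\ell|^2<\eta_\ell$ for all $\ell$, the system flows according to
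$$\dot x=F(x,\kappa(\hat w)),\qquad\dot{\hat w}=0,\qquad\dot\eta_\ell=-\lambda\eta_\ell+\lambda\sigma|y_\ell|^2.\tag{5}$$
An event of channel $m$ occurs as soon as $|e_m|^2=\eta_m$. Then
$$\hat w_m^+=w_m,\qquad\eta_\ell^+=\max\{\eta_\ell,\ \theta_m\eta_m\}\quad\text{for }\ell\in\mathcal N_m,\tag{6}$$
and all other variables, including $\eta_m$, are unchanged.

Thus each channel compares its error with the recent power of its own output. The second rule in (6) protects a quiet channel from a neighbor's update, by raising its threshold in proportion to the squared size of that update.

All channels sample at $t=0$, and $\eta_\ell(0)>0$ is arbitrary. Simultaneous events are served one at a time, in any order, and the conditions are re-evaluated after each. Thresholds stay positive, so a channel is served at most once per instant, after which the flow resumes. We therefore parametrize solutions by ordinary time and take them right-continuous. A maximal solution is complete unless it escapes, or its events accumulate, in finite time.

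### B. Main result

The following theorem is proved in Section VIII.

**Theorem 1.** *Consider (5)–(6) under Assumption 1.*

*(i) For every $\Delta\ge1$ there is $d>0$ with the following property. If $\eta_\ell(0)\ge1/\Delta$ for all $\ell$ and $|x(t)|\le\Delta$ along the solution, then successive samples of each channel are at least $d$ apart.*

*(ii) Suppose also that Assumption 2 holds and $2\sigma\gamma^2<1$. Then every maximal solution is complete and satisfies*
$$V(x(t))+\frac{\gamma^2}{\lambda}\sum_\ell\eta_\ell(t)\le V(x(0))+\frac{2\gamma^2}{\lambda}\sum_\ell\eta_\ell(0).\tag{7}$$
*Moreover, $x$ approaches $\mathcal M$, and $e$ and $\eta$ tend to zero. Every channel has a dwell-time, uniform for $(x(0),\eta(0))$ in compact subsets of $\mathbb R^n\times(0,\infty)^M$.* □

If $\mathcal M=V^{-1}(0)$, the theorem shows that the set $\{x\in\mathcal M,\ e=0,\ \eta=0\}$ is stable and attracts every solution.

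**Remark 1.** Item (i) uses no stability or detectability property. It holds although the thresholds may tend to zero and the outputs may cross zero infinitely often. The model enters the value of $d$, but it is not needed to run the rule. □

## V. Time-triggered control

We now drop the continuous monitoring of the outputs. The key step is a redesign of the Lyapunov function.

**Theorem 2.** *Let Assumption 1 hold and let $R,\beta>0$. There exist $\varepsilon>0$ and a locally Lipschitz function $Q:\mathbb R^n\to[0,\infty)$, with $Q\le\beta$ on $\mathbb B_R$, such that*
$$\frac{d}{dt}Q(x)\le-\varepsilon|\dot w|^2+\beta\big(|y|^2+|e|^2\big)\tag{8}$$
*almost everywhere along every solution of (2) with $e$ measurable, $|x|\le R$ and $|e|\le R$. Furthermore, $Q$ vanishes at every point from which the nominal solution has $y\equiv0$.* □

Adding (8) to (4), with $\beta<1$, shows that $V+Q$ dissipates both $|y|^2$ and $|\dot w|^2$. The second term is the one postulated in [10], [11].

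To describe sampling and delays together, write
$$\hat w_\ell(t)=w_\ell(t-\delta_\ell(t)),\qquad0\le\delta_\ell(t)\le t,\tag{9}$$
where the measurable function $\delta_\ell$ is the age of the held value. Given $T>0$ and $\sigma\ge0$, we require that, for each $\ell$ and almost every $t$,
$$\delta_\ell(t)\le T\qquad\text{or}\qquad|e_\ell(t)|^2\le\sigma|y_\ell(t)|^2.\tag{10}$$
The first alternative covers asynchronous and aperiodic sampling, scheduling, variable delays and bounded runs of packet losses, as long as the data are at most $T$ old. The two alternatives together cover the relative threshold of [4], [6] with a waiting time $T$ after each event, as in [11].

**Theorem 3.** *Let Assumptions 1 and 2 hold and let $0\le\sigma\gamma^2<1$. For every $\Delta>0$ there exist $T>0$ and a continuous function $Q\ge0$, vanishing on $V^{-1}(0)$, such that every solution of (1), (9), (10) with $|x(0)|\le\Delta$ satisfies*
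$$V(x(t))\le V(x(0))+Q(x(0)).\tag{11}$$
*In particular, such solutions are bounded. Every complete one approaches $\mathcal M$.* □

Maximal solutions are complete whenever the updates do not accumulate. If $\mathcal M=V^{-1}(0)$, this set is asymptotically stable and its basin contains $\mathbb B_\Delta$. In contrast with practical stability, one fixed $T$ gives zero asymptotic error.

## VI. Coordination of passive agents

As in [1], [2], consider agents
$$\dot p_i=h_i(v_i),\qquad\dot v_i=f_i(v_i,u_i),\qquad p_i,u_i\in\mathbb R^{n_p},\tag{12}$$
on a connected undirected graph with $M$ edges. The agents may have different dynamics and dimensions. We assume that $f_i$ and $h_i$ are analytic and that
$$\langle\nabla S_i(v_i),f_i(v_i,u_i)\rangle\le-\rho_i(v_i)+u_i^Th_i(v_i),\tag{13}$$
where $S_i\ge0$ is proper and $C^1$, and $\rho_i\ge0$ is continuous. Lossless agents are allowed.

Let $D$ be the Kronecker product of an incidence matrix of the graph with $I_{n_p}$. The relative distances are $z=D^Tp$, and we take $y:=\dot z=D^Th(v)$. For each edge, choose a proper $C^2$ potential $P_\ell\ge0$, and put $\psi_\ell=\nabla P_\ell$ and $\Psi(z)=(\psi_1(z_1),\dots,\psi_M(z_M))$. For any $k>0$, the controller is
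$$w_\ell=\psi_\ell(z_\ell)+ky_\ell,\qquad u=-D\hat w.\tag{14}$$
Each edge is one channel, and its two endpoints use the same held value. The controller of [1] corresponds to $k=0$.

**Corollary 1.** *Implement (14) by (5)–(6), with $0<\sigma<k^2/2$ and $\mathcal N_m$ the set of other edges sharing a node with edge $m$.*

*(i) Every maximal solution is complete, $(z,v)$ is bounded, and $h_i(v_i)-h_j(v_j)\to0$ for all $i,j$. Each edge has a dwell-time, uniform on compact sets of initial conditions.*

*(ii) Suppose also that each $\rho_i$ is positive definite, that $f_i(0,u_i)=0$ implies $u_i=0$, and that every $z\in\operatorname{range}D^T$ with $D\Psi(z)=0$ belongs to a target set $\mathcal A$. Then $v\to0$ and $z$ approaches $\mathcal A$.*

*From any prescribed ball of initial conditions $(z,v)$, the same boundedness and convergence hold under (9) with $\delta_\ell\le T$, for $T$ small enough.* □

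*Proof.* Take $x=(z,v)$. Assumption 1 holds because $LW_\ell=\nabla\psi_\ell(z_\ell)H_\ell+kLH_\ell$. The maps $L^jH_\ell$ involve only the inputs of the two endpoints of $\ell$, so the sets $\mathcal N_m$ are admissible. For $E:=\sum_iS_i+\sum_\ell P_\ell$, inequality (13) gives
$$\dot E\le-\sum_i\rho_i-(\Psi(z)+ky+e)^Ty+\Psi(z)^Ty\le-\sum_i\rho_i-\frac k2|y|^2+\frac1{2k}|e|^2.$$
Hence Assumption 2 holds with $V=2E/k$, $\rho=(2/k)\sum_i\rho_i$ and $\gamma=1/k$, and Theorems 1 and 3 apply. Item (i) follows, since $y=0$ on $\mathcal M$ and the graph is connected.

In case (ii), a nominal solution in $\mathcal M$ has $v\equiv0$ and $y\equiv0$. Therefore $u=0$ and $D\Psi(z)=0$ on $\mathcal M$, and on its closure. Every limit point of $z(t)$ also lies in $\operatorname{range}D^T$, and hence in $\mathcal A$. □

The extra hypotheses in (ii) are those of the continuous-time design [2]. Theorem 1 of [1] needs, in addition, $|h_i|^2\le C_i\rho_i$ for some constants $C_i$. This already fails for $\dot p_i=v_i$, $\dot v_i=-v_i^3+u_i$. On the other hand, [1] allows locally Lipschitz agents and its feedback does not use $\dot z$, so neither result contains the other.

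**Remark 2.** The sampling of an internal passivating loop, left for future work in [1], is also covered. Suppose that (13) holds only with an extra term $c_i|h_i|^2$ on its right-hand side. Add a channel at node $i$ with $y_i=h_i(v_i)$ and $w_i=k_iy_i$, where $k_i>c_i$, and subtract $\hat w_i$ from $u_i$. The bound on $\dot E$ acquires the terms $-(k_i-c_i)|y_i|^2-e_i^Ty_i$. Hence (4) holds for a multiple of $E$, and Theorems 1 and 3 apply to the enlarged set of channels. □

## VII. Counterexamples

### A. The damping term cannot be omitted

**Proposition 1.** *Consider two scalar agents $\dot p_i=v_i$, $\dot v_i=-v_i^3+u_i$ under (14), with $\psi(z)=z/2$ and $k=0$. For any $0<d\le T$ and any sampling sequence with gaps in $[d,T]$, the equilibrium $(z,v)=0$ is unstable.* □

*Proof.* Let $z=p_2-p_1$. On the invariant set $v_1=-v_2$, the vector $\chi=(z/2,v_2)$ obeys $\dot\chi_1=\chi_2$ and $\dot\chi_2=-\chi_2^3-\hat\chi_1$. Uniformly in $s\in[d,T]$, a sampling interval of length $s$ maps $\chi$ to $A_s\chi+O(|\chi|^3)$, where
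$$A_s=\begin{pmatrix}1-s^2/2&s\\-s&1\end{pmatrix},\qquad|A_s\chi|^2=|\chi|^2+s^2\Big(\chi_2-\frac s2\chi_1\Big)^2.$$
If $|A_s\chi|=|\chi|$, then $\chi_2=s\chi_1/2$ and $A_s\chi=(\chi_1,-\chi_2)$. Equality on a second interval, of length $s'$, forces $(s+s')\chi_1=0$, so that $\chi=0$. By compactness, $|A_{s'}A_s\chi|\ge(1+2a)|\chi|$ for some $a>0$ and all $s,s'\in[d,T]$. Near the origin, $|\chi|$ therefore grows by a factor of at least $1+a$ every two samples. □

The proof allows the gaps to depend on the state. Hence no tuning of the clocks of [1], whose gaps are bounded above and below, stabilizes this pair.

### B. Smoothness cannot replace analyticity

**Theorem 4.** *There is a $C^\infty$ lossless system on $\mathbb R^2$, with storage function $|x|^2/2$, whose origin is globally asymptotically stable under $u=-y$, and which has the following properties for $M=1$, $w=y$ and $u=-\hat w$.*

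*(i) Assumptions 1 and 2 hold, except for analyticity, with $\gamma=1$ and $\mathcal M=\{0\}$.*

*(ii) For every period $T>0$, no nonzero solution of the periodically sampled system tends to the origin.*

*(iii) For every $\lambda>0$ and $\sigma\in(0,1/2)$, no maximal solution of (5)–(6) with $x(0)\ne0$ has a dwell-time.* □

*Proof.* Identify the state, input and output spaces with $\mathbb C$, equipped with the real inner product. Let $\varphi:\mathbb R\to[0,1]$ be smooth, positive exactly on $(-\frac23,\frac23)$, and equal to $1$ on $[-\frac13,\frac13]$. For $x\neq0$, define
$$H(x)=\sum_{N\ge0}\exp(-N)\,\varphi\Big(\frac1{|x|}-N\Big)\Big(\frac x{|x|}\Big)^N,\qquad F(x,u)=\mathrm ix+\langle H(x),u\rangle\frac{x}{|x|^2},\tag{15}$$
and set both maps to zero at $x=0$. At most two terms of the sum are nonzero at any point. On the support of term $N\ge1$, $|x|$ is comparable to $1/N$, and each derivative of that term is bounded by a polynomial in $N$ times $\exp(-N)$. Hence $H$ and $F$ are $C^\infty$. Also $|H|\le2$.

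(i) For $S=|x|^2/2$ we have $\dot S=\langle y,u\rangle$, so Example 1 applies. The argument of $x$ increases at unit speed for every input. A nonzero nominal solution with $y\equiv0$ would therefore run around a circle on which $H$ vanishes. But $H$ is a nonzero trigonometric polynomial on every circle centered at the origin. Thus $\mathcal M=\{0\}$, and LaSalle's principle gives global asymptotic stability.

For the other items, consider the annulus $\Omega_N=\{x\neq 0:\big|1/|x|-N\big|\le1/3\}$, $N\ge1$. On it,
$$y=\exp(-N)(x/|x|)^N,\qquad|\dot S|\le2\exp(-N).$$
The values of $S$ on the circle $|x|=1/N$ and on the boundary of $\Omega_N$ differ by at least a constant times $N^{-3}$. Hence a solution which meets that circle at time $t_*$ stays in $\Omega_N$ for all $t\ge 0$ with $|t-t_*|\le\Lambda_N$, where $\Lambda_N:=c_0N^{-3}\exp(N)$ and $c_0>0$ is an absolute constant.

(ii) Suppose that a nonzero solution tends to zero. There are infinitely many $N$ with $\sin(NT)\le0$: by periodicity if $T/\pi$ is rational, and by density otherwise. Choose one with $1/N<|x(0)|$ and $\Lambda_N\ge T$. Let $j$ be the largest integer with $|x(jT)|\ge1/N$. The solution meets the circle $|x|=1/N$ during $[jT,(j+1)T]$, so it stays in $\Omega_N$ throughout this interval. The increment of $S$ over the interval is then
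$$-\exp(-2N)\int_0^T\cos(Ns)\,ds=-\exp(-2N)\frac{\sin(NT)}N\ge0.$$
This contradicts the choice of $j$.

(iii) Suppose that such a solution has a dwell-time. Section VIII-B and Lemma 3 below do not use analyticity. They show that the solution is complete, that $\eta$ is bounded, and that $x\to0$. For each large $N$, the solution therefore spends an interval of length $\Lambda_N$ in $\Omega_N$. On the second half of this interval, for large $N$,
$$|e|^2\le\eta\le\sigma\exp(-2N)+\exp(-\lambda\Lambda_N/2)\sup\eta<\exp(-2N).$$
On the other hand, $|y(t+\pi/N)-y(t)|=2\exp(-N)$ there, so $\hat w$ cannot be constant on a closed subinterval of length $\pi/N$. Letting $N\to\infty$ contradicts the dwell-time. □

## VIII. Proofs of Theorems 1–3

### A. Auxiliary lemmas

The first lemma is the only place where analyticity, rather than smoothness, is needed.

**Lemma 1.** *Let $F$ and $H$ be analytic. For every compact set $K$ of pairs $(x,u)$ there exist $r\ge2$ and $c\ge0$ such that, for all $\ell$,*
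$$|L^rH_\ell|\le c\sum_{j<r}|L^jH_\ell|\quad\text{on }K.\tag{16}$$

*Proof.* Fix $\ell$ and a point of $K$. The ideals of germs generated by the components of $H_\ell,\dots,L^jH_\ell$ increase with $j$, so they are eventually constant. Hence, for some $r$,
$$L^rH_\ell=\sum_{j<r}B_j\,L^jH_\ell$$
on an open neighborhood of the point, with analytic matrices $B_j(x,u)$. Applying $L$ gives an identity of the same form for $r+1$, and so for every larger order, on the same neighborhood. Cover $K$ by finitely many compact sets, each contained in such a neighborhood. Take a common order $r\ge2$ for all these sets and all channels, and bound the coefficients. □

The second lemma is a high-gain estimate. It is essential that its constants do not depend on $\mu$.

**Lemma 2.** *Given $r\ge2$, $c\ge0$ and a dimension $p$, there exist a matrix $\Pi\succeq I$ and $b\ge1$ with the following property. Let $\xi_0,\dots,\xi_{r-1}$ be absolutely continuous $\mathbb R^p$-valued functions, put $\xi_r:=0$, and suppose that, for some function $a\ge0$ and almost everywhere,*
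$$|\dot\xi_j-\xi_{j+1}|\le c\,(|\xi_0|+\dots+|\xi_j|)+a(t),\qquad0\le j<r.\tag{17}$$
*For any $\mu\ge b$, define $\zeta_j=\mu^{1-j}\xi_j$ and $q=|(\zeta_0,\dots,\zeta_{r-1})|_\Pi$. Then*
$$|\xi_0|+|\xi_1|\le2q,\qquad\dot q\le-\mu q+b\mu^2\big(|\xi_0|+a\big)\quad\text{a.e.}\tag{18}$$

*Proof.* The first inequality follows from $\mu\ge1$ and $\Pi\succeq I$. Let $A$ be the block shift, $(A\zeta)_j=\zeta_{j+1}$, and let $J\zeta=\zeta_0$. Since $\mu^{1-j}\le\mu^{1-i}$ for $i\le j$, inequality (17) gives
$$\dot\zeta=\mu A\zeta+\omega,\qquad|\omega|\le cr^2|\zeta|+r\mu a.$$
The pair $(J,A)$ is observable. Choose $G$ so that all eigenvalues of $A-GJ$ equal $-3$, and then $\Pi\succeq I$ with
$$(A-GJ)^T\Pi+\Pi(A-GJ)\preceq-4\Pi.$$
Write $\dot\zeta=\mu(A-GJ)\zeta+\mu^2G\xi_0+\omega$. Where $q>0$,
$$\dot q\le-2\mu q+|\Pi|^{1/2}\big(|G|\mu^2|\xi_0|+cr^2q+r\mu a\big).$$
Where $q=0$, we have $\dot q=0$ almost everywhere. Take $b=|\Pi|^{1/2}\max\{|G|,cr^2,r\}$. □

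The third lemma is a standard invariance argument.

**Lemma 3.** *Let $F$ and $\kappa$ be locally Lipschitz, and let $x$ be a complete bounded solution of (2) with $e$ bounded. If $\int_0^\infty(\rho(x)+|y|^2+|e|^2)\,dt<\infty$, then every $\omega$-limit point of $x$ lies in $\mathcal M$. In particular, $x$ approaches $\mathcal M$ and $y\to0$.*

*Proof.* Let $t_j\to\infty$ and $x(t_j)\to x_*$. The shifted curves $x(t_j+\cdot)$ are uniformly bounded and uniformly Lipschitz. A subsequence converges, locally uniformly on $\mathbb R$, to a bounded curve $\bar x$ with $\bar x(0)=x_*$. The right-hand side of (2) differs from the nominal one by at most a constant times $|e|$, and $e(t_j+\cdot)\to0$ in $L_2$ on bounded intervals. Passing to the limit in the integral equation shows that $\bar x$ is a nominal solution. Likewise, $\rho(\bar x)+|H(\bar x)|^2$ has zero integral over every bounded interval, so it vanishes identically. □

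### B. Lyapunov analysis of the event-triggered system

Let Assumption 2 hold with $2\sigma\gamma^2<1$. We first show that the jumps (6) at most double the sum of the thresholds. Define the jump-free filters
$$\dot\nu_\ell=-\lambda\nu_\ell+\lambda\sigma|y_\ell|^2,\qquad\nu_\ell(0)=\eta_\ell(0).$$
Let $\Theta_{\ell m}=\theta_m$ if $\ell\in\mathcal N_m$, and $\Theta_{\ell m}=0$ otherwise. The column sums of $\Theta$ are at most $1/2$. Hence $\Gamma:=\sum_{j\ge0}\Theta^j$ is entrywise at least $I$, and its column sums are at most $2$. Put $\bar\eta:=\Gamma\nu$, so that $\bar\eta=\nu+\Theta\bar\eta$.

We claim that $\eta\le\bar\eta$ componentwise. This holds initially. It persists on flows, because $\dot{\bar\eta}_\ell\ge-\lambda\bar\eta_\ell+\lambda\sigma|y_\ell|^2$. It persists at an event of channel $m$, because $\theta_m\eta_m\le\theta_m\bar\eta_m\le\bar\eta_\ell$ for $\ell\in\mathcal N_m$. Consequently,
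$$|e|^2\le\sum_\ell\eta_\ell\le2\sum_\ell\nu_\ell.\tag{19}$$

As in [1], we add a term for the digital part to the physical energy:
$$U:=V(x)+\frac{2\gamma^2}\lambda\sum_\ell\nu_\ell.$$
The function $U$ does not jump. By (4) and (19),
$$\dot U\le-\rho(x)-(1-2\sigma\gamma^2)|y|^2.\tag{20}$$
Together with (19), this proves (7) on the domain of the solution. Since $V$ is proper, $x$, $\eta$ and $e$ are bounded, uniformly for bounded initial conditions. By (20), $\rho(x)$ and $|y|^2$ have finite integrals. So does $|e|^2$, by (19) and
$$\int_0^t\nu_\ell\le\frac{\nu_\ell(0)}\lambda+\sigma\int_0^t|y_\ell|^2.$$

### C. Dwell-time: proof of Theorem 1(i)

Since $x\in\mathbb B_\Delta$ and each $\hat w_\ell$ is a past value of $W_\ell(x)$, the pair $(x,u)$ stays in a compact set $K$ which depends only on $\Delta$. Take $r$ and $c$ from Lemma 1, and let $b$ be the largest of the constants which Lemma 2 gives for the various channels. Let
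$$\mu\ge\max\{b,\lambda\},\qquad0<d\le1/\lambda$$
be parameters, to be fixed at the end. Below, $C$ denotes constants which may depend on $\Delta$, the system and the triggering parameters, but not on $\mu$, $d$ or the solution.

*Step 1: the threshold remembers the past.* Jumps never decrease $\eta_\ell$. Hence, for $s\le t$,
$$\eta_\ell(s)\le\exp(\lambda(t-s))\,\eta_\ell(t),\qquad\lambda\sigma\int_0^t\exp(-\lambda(t-s))|y_\ell(s)|^2ds\le\eta_\ell(t).\tag{21}$$

*Step 2: a bound on $\dot w_\ell$.* Fix $\ell$ and put $\xi_j(t)=L^jH_\ell(x(t),u(t))$ for $0\le j<r$. Between events $u$ is constant, so (16) gives (17) with $a=0$. With $q$ as in Lemma 2, inequalities (3) and (18) yield, between events,
$$|\dot w_\ell|\le Cq,\qquad\dot q\le-\mu q+b\mu^2|y_\ell|.$$

Consider an event of channel $m$ at time $s$. Unless $\ell\in\mathcal N_m\cup\{m\}$, it changes none of the $\xi_j$. If $\ell\in\mathcal N_m\cup\{m\}$, then $\xi_0$ is unchanged and, by local Lipschitz continuity, each other $\xi_j$ changes by at most $C|e_m|=C\sqrt{\eta_m}$. In this case (6) also gives $\eta_\ell(s)\ge\theta_m\eta_m$. The weights $\mu^{1-j}$ are at most one for $j\ge1$. So, in all cases, $q$ increases by at most $C\sqrt{\eta_\ell(s)}$, with $C$ independent of $\mu$.

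Finally, $q(0)\le C\mu\sqrt{\eta_\ell(0)}$, because $\eta_\ell(0)\ge1/\Delta$. Therefore
$$\begin{aligned}q(t)\le{}&C\mu\exp(-\mu t)\sqrt{\eta_\ell(0)}+b\mu^2\int_0^t\exp(-\mu(t-s))|y_\ell(s)|\,ds\\&+C\sum_s\exp(-\mu(t-s))\sqrt{\eta_\ell(s)},\end{aligned}$$
where the sum runs over the events of all channels in $(0,t]$, counted with multiplicity. By the Cauchy–Schwarz inequality, (21) and $\mu\ge\lambda$, the integral is at most $(\mu\lambda\sigma)^{-1/2}\sqrt{\eta_\ell(t)}$. Applying (21) to the other terms too, we obtain
$$|\dot w_\ell(t)|\le C\Big(\mu^{3/2}+\sum_s\exp\big(-\mu(t-s)/2\big)\Big)\sqrt{\eta_\ell(t)}.\tag{22}$$

*Step 3: there is no first short interval.* Suppose that some channel samples twice within a time less than $d$. Events are locally finite on the domain of the solution, so there is a first event for which this happens. Let it belong to channel $\ell$ and occur at $t''$. Let $t'>t''-d$ be the preceding sampling time of that channel.

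Before $t''$, the events of each channel are at least $d$ apart. For $t<t''$, the sum in (22) is therefore at most
$$\frac M{1-\exp(-\mu d/2)}\le M\Big(1+\frac2{\mu d}\Big).$$
Let $\eta_*>0$ be the value of $\eta_\ell$ when the event at $t''$ is served. Since $\lambda d\le1$, we have $\sqrt{\eta_\ell(t)}\le2\sqrt{\eta_*}$ on $(t',t'')$. The triggering condition and (22) give
$$\sqrt{\eta_*}=|w_\ell(t'')-w_\ell(t')|\le C_*\Big(d\mu^{3/2}+\frac1\mu\Big)\sqrt{\eta_*},$$
where $C_*$ does not depend on $\mu$, $d$, $\ell$ or the solution. Now fix
$$\mu=\max\{b,\lambda,4C_*\},\qquad d=\min\{1/\lambda,\ \mu^{-5/2}\}.$$
The last inequality then reads $1\le2C_*/\mu\le1/2$, a contradiction. This $d$ is the required dwell-time. □

### D. Completeness and convergence: proof of Theorem 1(ii)

By Section VIII-B, $x$ is bounded, uniformly on compact sets of initial conditions. Item (i) then gives a uniform dwell-time. Neither finite escape nor accumulation of events can occur, so maximal solutions are complete. Lemma 3 shows that $x$ approaches $\mathcal M$ and that $y\to0$. Hence $\nu\to0$, and (19) gives $\eta\to0$ and $e\to0$. □

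### E. Lyapunov redesign: proof of Theorem 2

Let $u^\circ(x):=\kappa(W(x))$ be the nominal input, and define
$$\xi_j(x):=L^jH(x,u^\circ(x)),\qquad0\le j<r,$$
where $r$ is given by Lemma 1 on $\{(x,u^\circ(x)):x\in\mathbb B_R\}$. These functions are locally Lipschitz. Consider a solution of (2) with $|x|\le R$ and $|e|\le R$. Constants below depend only on $R$ and the system.

The actual input satisfies $|u-u^\circ|\le C|e|$. Applying (3) at $(x,u)$ gives
$$|\dot w|\le C\big(|\xi_0|+|\xi_1|+|e|\big).\tag{23}$$
The function $t\mapsto u^\circ(x(t))=\kappa(w(t))$ is absolutely continuous, with $|\dot u^\circ|\le C|\dot w|$ almost everywhere. By the chain rule,
$$\dot\xi_j=L^{j+1}H(x,u^\circ)+\frac{\partial L^jH}{\partial x}(x,u^\circ)\big(F(x,u)-F(x,u^\circ)\big)+\frac{\partial L^jH}{\partial u}(x,u^\circ)\,\dot u^\circ.$$
The first term equals $\xi_{j+1}$ if $j<r-1$. If $j=r-1$, it is bounded by $C\sum_{i<r}|\xi_i|$, by (16). The second term is bounded by $C|e|$. The third vanishes for $j=0$, and for $j\ge1$ it is bounded by $C(|\xi_0|+|\xi_1|+|e|)$, by (23). Thus (17) holds, for some $c$, with $a=C|e|$.

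Apply Lemma 2 with $\mu=b$. The resulting $q$ is a locally Lipschitz function of $x$ alone. By (18) and Young's inequality,
$$\frac d{dt}q^2\le-q^2+C_1\big(|y|^2+|e|^2\big).$$
By (18) and (23), $|\dot w|^2\le C_2(q^2+|e|^2)$ for some $C_2>0$. Hence
$$\frac d{dt}q^2\le-\frac1{C_2}|\dot w|^2+(C_1+1)\big(|y|^2+|e|^2\big).$$
A sufficiently small positive multiple $Q$ of $q^2$ satisfies (8), and $Q\le\beta$ on $\mathbb B_R$.

Finally, suppose that $y\equiv0$ along the nominal solution from $x_0$. Then $\dot w=0$ by (3), so the nominal input is constant. It follows that $\xi_j(x_0)=y^{(j)}(0)=0$ for all $j<r$, and $Q(x_0)=0$. □

### F. Proof of Theorem 3

Choose $\beta\in(0,1)$ such that $\beta':=1-\beta-\sigma(\gamma^2+\beta)>0$. Let $\bar V:=1+\max_{\mathbb B_\Delta}V$, and choose $R_0$ so that $\{V\le\bar V\}$ lies in the interior of $\mathbb B_{R_0}$. As long as $x$ has stayed in $\mathbb B_{R_0}$, (9) gives
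$$|e|\le R:=R_0+2\sqrt M\max_{\mathbb B_{R_0}}|W|.$$
Take $Q$ and $\varepsilon$ from Theorem 2 for these $R$ and $\beta$, and set
$$T:=\Big(\frac{\varepsilon}{2(\gamma^2+\beta)}\Big)^{1/2}.$$
By (4), a nominal solution starting in $V^{-1}(0)$ has $y\equiv0$. So $Q$ vanishes on $V^{-1}(0)$.

If $\delta_\ell(t)\le T$, the Cauchy–Schwarz inequality gives $|e_\ell(t)|^2\le T\int_{\max\{0,t-T\}}^t|\dot w_\ell|^2$. Using (10), summing over $\ell$ and integrating, we get
$$\int_0^t|e|^2\le\sigma\int_0^t|y|^2+T^2\int_0^t|\dot w|^2.\tag{24}$$
Add (4) and (8), integrate, and substitute (24). Up to the first time at which $|x|=R_0$,
$$(V+Q)(x(t))+\int_0^t\Big(\rho(x)+\beta'|y|^2+\frac\varepsilon2|\dot w|^2\Big)\le(V+Q)(x(0))\le\bar V.$$
By the choice of $R_0$, there is no such time. The estimate therefore holds on the whole domain of the solution, which proves (11). For a complete solution, the same estimate and (24) show that $\rho(x)+|y|^2+|e|^2$ is integrable. Lemma 3 completes the proof. □

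## IX. Conclusions

For analytic plants, a finite-gain dissipation inequality is enough to implement a continuous-time design with zero-order holds, a dwell-time and exact convergence. This covers passivity-based designs whose only certificate is a weak Lyapunov function, including heterogeneous networks without internal dissipation. Theorem 4 shows that no such principle holds for all smooth systems.

The dwell-time and the admissible period are semiglobal, and we have not tried to make their bounds tight. Measurement noise and persistent disturbances are not treated. In Section VI the two endpoints of an edge share one held value, so the question on asymmetric initializations raised in [1] is not addressed here.
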